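\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\Lawv}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\model}[1]{\llbracket #1\rrbracket}
\newcommand{\supnorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\Te}[1]{\mathcal T(#1)}
\newcommand{\STLC}{\mathrm{STLC}}

\title{Tropical Power Series by Slicing and Rescaling:\\
{\Large Short Proofs of the Collapse and Lipschitz Theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbarossa and Pistone that a tropical
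power series in $k$ variables is a tropical polynomial on $[\epsilon,\infty]^k$.
The proof is one induction on $k$ and uses no auxiliary result. It also gives
the collapse on all of $[0,\infty]^k$ when the coefficients are natural numbers.
We then derive their Lipschitz analysis of higher-order programs from a
rescaling inequality, with a better constant and without convex analysis. In
infinitely many variables their local Lipschitz statement needs a smaller
domain, which we determine.
\end{abstract}

\section{Introduction}

Many quantitative questions about a program concern its best execution, such as
the cheapest one or the most likely one. In the relational model weighted over
the tropical semiring \cite{LMMP}, the answer is an infimum of affine functions,
each recording the cost of some executions. A recursive program can contribute
infinitely many of these functions. One would like to know when finitely many
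suffice, and how sensitive their infimum is to the input.

\subparagraph*{Two properties of tropical power series}

Barbarossa and Pistone \cite{BP1} address both questions. Their \emph{collapse
theorem} \cite[Theorem 3.1]{BP1}, which is our main subject, says that a series
in finitely many variables needs only finitely many monomials once all variables
are at least $\epsilon>0$. Their proof defines a set of irredundant exponents.
It shows that this set is finite by extracting an infinite ascending chain in
$\N^k$ and contradicting the Archimedean property. Two well-founded inductions
then show that the set computes the series.

For the second question they use the theory of concave functions on normed
spaces to obtain local Lipschitz bounds \cite[Theorem 6.3]{BP1}, and combine
these with the Taylor expansion of $\lambda$-terms \cite[Theorem 7.2]{BP1}.

\subparagraph*{Slicing and rescaling}

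Our proof of the collapse theorem starts from a monomial whose coefficient is
within $\epsilon$ of the infimum of all coefficients. Multiplying it tropically
by a variable costs at least $\epsilon$, and changing its coefficient saves at
most $\epsilon$. So all its proper multiples are redundant. The remaining
exponents lie in finitely many slices of smaller dimension, and induction
finishes the proof.

The Lipschitz bounds come from a similar observation. When all inputs are at
least $\epsilon$, increasing them by $d$ multiplies each monomial by at most
$1+d/\epsilon$.

\subparagraph*{Contributions and outline}

\begin{itemize}
\item We prove the collapse theorem in full, together with its global version
for discrete coefficients. This is Section~\ref{sec:collapse}, which can be read
on its own.
\item We prove the local Lipschitz theorem in any number of variables, at all
points bounded away from $0$. We show that it fails at the other points of
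$(0,\infty)^X$, which are included in the statement of \cite{BP1}. This is
Section~\ref{sec:lip}.
\item We deduce the theorem relating Lipschitz maps to the Taylor expansion,
with the same correction, directly from the definition of the model. This is
Section~\ref{sec:taylor}.
\end{itemize}

\section{Collapsing Series onto Polynomials}\label{sec:collapse}

Let $\Lawv=[0,\infty]$, with $0\cdot\infty=0$ and $\min\emptyset=\infty$. For
$n\in\N^k$ and $x\in\Lawv^k$, write $nx=\sum_i n_ix_i$.

\begin{definition}
Given coefficients $\hat f:\N^k\to\Lawv$, we call $x\mapsto nx+\hat f(n)$ the
\emph{monomial} of exponent $n$. The pointwise infimum $f$ of these monomials is
a \emph{tropical power series} (tps). A minimum of finitely many monomials is a
\emph{tropical polynomial}.
\end{definition}

An absent monomial is represented by the coefficient $\infty$.

\begin{theorem}[{\cite[Theorem 3.1]{BP1}}]\label{thm:collapse}
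Let $f$ be a tps in $k$ variables and let $0<\epsilon<\infty$. There is a finite
set $\mathcal F\subseteq\N^k$ such that
\[
 f(x)=\min_{n\in\mathcal F}\{nx+\hat f(n)\}
 \qquad\text{for all }x\in[\epsilon,\infty]^k.
\]
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ there is only one monomial. For $k\geq1$,
choose $m\in\N^k$ with $\hat f(m)\leq\epsilon+\inf_n\hat f(n)$, and consider an
exponent $n\neq m$.

If $n_i\geq m_i$ for all $i$, then $n$ can be dropped, because on
$[\epsilon,\infty]^k$
\[
 nx+\hat f(n)\ \geq\ mx+\epsilon+\hat f(n)\ \geq\ mx+\hat f(m).
\]

Otherwise $n$ lies in one of the finitely many slices $\{n\in\N^k\mid n_i=j\}$
with $1\leq i\leq k$ and $j<m_i$. The infimum of the monomials of such a slice
is $jx_i$ plus a tps in the other $k-1$ variables. By induction, finitely many
exponents of the slice compute this infimum on $[\epsilon,\infty]^k$. Let
$\mathcal F$ consist of $m$ and of these exponents, for all these slices.
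\end{proof}

The proof needs no separate treatment of infinite values. In particular, if all
coefficients are $\infty$, any $m$ will do.

\begin{example}
For $\varphi(x)=\inf_n\{nx+2^{-n}\}$, take $m$ with $2^{-m}\leq\epsilon$. The
slices are the points $0,\dots,m-1$, so
$\varphi(x)=\min_{n\leq m}\{nx+2^{-n}\}$ on $[\epsilon,\infty]$. At $x=0$ the
infimum is not attained, so the theorem fails in general for $\epsilon=0$.
\end{example}

\begin{remark}
The appendix of \cite{BP1} adds two clauses about the empty set. To obtain them,
delete from $\mathcal F$ all exponents with coefficient $\infty$. If
$\mathcal F$ is now empty, then $f(\epsilon,\dots,\epsilon)=\infty$, so all
coefficients are infinite and $f=\infty$ on $\Lawv^k$. Conversely, if
$f(x)=\infty$ at a point with finite coordinates, then all coefficients are
infinite and $\mathcal F$ is empty.
\end{remark}

The same proof gives the collapse for discrete coefficients that underlies the
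sequel \cite{BP2}.

\begin{corollary}\label{cor:discrete}
If the coefficients of $f$ lie in a well-ordered subset of $\Lawv$, such as
$\N\cup\{\infty\}$, then Theorem~\ref{thm:collapse} also holds for $\epsilon=0$.
\end{corollary}

\begin{proof}
Positivity of $\epsilon$ was used only to choose $m$. Here we can choose $m$
with least coefficient, and the hypothesis passes to the slices.
\end{proof}

\section{Lipschitz Bounds in Any Number of Variables}\label{sec:lip}

Higher-order programs require series over an arbitrary set $X$ of variables. Let
$!X$ be the set of finite multisets over $X$. A tps over $X$ is a function
\[
 f(x)=\inf_{\mu\in{!X}}\{\mu x+\hat f(\mu)\},
 \qquad \mu x=\sum_{a\in X}\mu(a)x_a,
\]
where $x\in\Lawv^X$ and $\hat f:{!X}\to\Lawv$. We use the distance
$\supnorm{x-y}=\sup_a|x_a-y_a|$, with $|\infty-\infty|=0$, and write
$\overline{B_\delta(x)}$ for closed balls. Inequalities between vectors are
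coordinatewise. Let
\[
 U_X=\bigcup_{\epsilon>0}[\epsilon,\infty]^X
\]
be the set of points bounded away from $0$. For finite $X$ it is
$(0,\infty]^X$.

\begin{theorem}\label{thm:lip}
Every tps $f$ over $X$ is locally Lipschitz on $U_X$. More precisely, let
$0<\delta<\infty$ and $x\in[3\delta,\infty]^X$. On $\overline{B_\delta(x)}$,
either $f$ is constantly $\infty$, or $f$ is finite and Lipschitz with constant
$2f(x)/(3\delta)$.
\end{theorem}

\begin{proof}
Let $y\in[\epsilon,\infty]^X$ with $0<\epsilon<\infty$, let
$d=\supnorm{y-z}<\infty$, and put $r=1+d/\epsilon$. Then $z\leq y+d\leq ry$, so
$\mu z+\hat f(\mu)\leq r(\mu y+\hat f(\mu))$ for all $\mu$. Taking infima gives
\begin{equation}\label{eq:scale}
 f(z)\leq(1+d/\epsilon)\,f(y).
\end{equation}
The ball $\overline{B_\delta(x)}$ lies in $[2\delta,\infty]^X$. By
\eqref{eq:scale}, $f$ is therefore finite everywhere or nowhere on it, and is
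bounded there by $\frac43f(x)$. In the finite case, for $y,z$ in the ball,
\eqref{eq:scale} gives
\[
 f(z)-f(y)\leq\frac{f(y)}{2\delta}\supnorm{y-z}
 \leq\frac{2f(x)}{3\delta}\supnorm{y-z}.\qedhere
\]
\end{proof}

The constant in \cite[Theorem 6.3]{BP1} is
$\frac1\delta\max_{\overline{B_{3\delta}(x)}}f$, proved for balls
$\overline{B_{3\delta}(x)}$ contained in $(0,\infty)^X$. Ours is at most two
thirds of it, and needs only the value of $f$ at the centre.

That theorem is stated on all of $(0,\infty)^X$, and its proof takes this set to
be open. For infinite $X$ it is not open: its interior is
$U_X\cap(0,\infty)^X$. No point outside this interior can be retained.

\begin{proposition}\label{prop:sharp}
If $x\in(0,\infty)^X$ and $\inf_a x_a=0$, then some tps is discontinuous at $x$.
\end{proposition}

\begin{proof}
Let $g(y)=\inf_{a}\lceil1/x_a\rceil y_a$, so that $g(x)=1$. Halving the
coordinate $x_a$ moves $x$ by $x_a/2$ and gives a value at most $(1+x_a)/2$.
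Since $x_a$ can be arbitrarily small, $g$ is discontinuous at $x$.
\end{proof}

\section{Lipschitz Approximants of Programs}\label{sec:taylor}

We now apply these bounds to the simply typed $\lambda$-calculus $\STLC$, its
graded variant $\mathsf b\STLC$, and the weighted language
$\mathrm{PCF}^{\Lawv}$, interpreted as in \cite{BP1,LMMP}. We first spell out
the parts of the interpretation that we use.

\subparagraph*{The model}

Types denote sets, with $\model{A\to B}={!\model A}\times\model B$. A context
$\Gamma$ denotes the disjoint union of the sets denoted by its types. A term
$\Gamma\vdash M:A$ denotes a matrix
$\model M\in\Lawv^{!\model\Gamma\times\model A}$, and hence, for each
$a\in\model A$, a tps
\[
 \model M^!_a(x)=\inf_{\gamma\in{!\model\Gamma}}\{\gamma x+\model M_{\gamma,a}\}.
\]
For a variable, the entry at $(\gamma,a)$ is $0$ if $\gamma=[a]$, with $a$ taken
in the component of that variable, and is $\infty$ otherwise. Abstraction
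reindexes the matrix:
$\model{\lambda x.M}_{\gamma,(\mu,b)}=\model M_{\gamma+\mu,b}$, with $\mu$ in
the component of $x$. Application is given by
\begin{equation}\label{eq:app}
 \model{MN}_{\gamma,b}=\inf\Big\{\model M_{\gamma_0,([a_1,\dots,a_n],b)}
 +\sum_{i=1}^n\model N_{\gamma_i,a_i}\Big\},
\end{equation}
where the infimum is over $n\in\N$, the $a_i$, and all decompositions
$\gamma=\gamma_0+\dots+\gamma_n$.

In $\mathsf b\STLC$, a declaration $x:_nA$ allows only multisets with at most
$n$ elements in the component of $x$. Similarly, $\model{!_nA\multimap B}$
consists of the pairs $(\mu,b)\in{!\model A}\times\model B$ in which $\mu$ has
at most $n$ elements. As in \cite{BP1}, the ground type of this calculus denotes
a finite set.

\subparagraph*{Resource terms}

The differential calculus adds a term $0$, whose entries are all $\infty$, and a
linear application with
\[
 \model{\mathsf D[t,u]}_{\gamma,(\mu,b)}
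 =\inf_{a,\ \gamma=\gamma_0+\gamma_1}
 \{\model t_{\gamma_0,(\mu+[a],b)}+\model u_{\gamma_1,a}\}.
\]
Write $t\langle u_1,\dots,u_n\rangle$ for $t$ applied linearly to
$u_1,\dots,u_n$ and then applied to $0$. In \eqref{eq:app} with $N=0$, only
$n=0$ contributes. Thus
\begin{equation}\label{eq:res}
 \model{t\langle u_1,\dots,u_n\rangle}_{\gamma,b}
 =\inf\Big\{\model t_{\gamma_0,([a_1,\dots,a_n],b)}
 +\sum_{i=1}^n\model{u_i}_{\gamma_i,a_i}\Big\},
\end{equation}
with the same range as in \eqref{eq:app}, except that $n$ is fixed.
\emph{Resource terms} are built from variables by abstraction and this
operation. The \emph{Taylor expansion} $\Te M$ is the set of resource terms
defined by $\Te x=\{x\}$, $\Te{\lambda x.M}=\{\lambda x.t\mid t\in\Te M\}$ and
\[
 \Te{MN}=\{t\langle u_1,\dots,u_n\rangle\mid n\in\N,\ t\in\Te M,\ u_i\in\Te N\}.
\]
Its elements have the same typing as $M$.

The following is \cite[Theorem 7.2]{BP1}, with the domain in item 3 corrected.

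\begin{theorem}\label{thm:taylor}
Let $\Gamma\vdash M:A$ and $a\in\model A$.
\begin{enumerate}
\item If $M$ is a term of $\mathsf b\STLC$, then $\model M^!_a$ is a tropical
polynomial and is Lipschitz.
\item If $M$ is a resource term with $D$ free variable occurrences, then
$\model M^!_a$ is $D$-Lipschitz.
\item If $M$ is a term of $\STLC$ or $\mathrm{PCF}^{\Lawv}$, then $\model M^!_a$
is locally Lipschitz on $U_{\model\Gamma}$.
\item If $M$ is a term of $\STLC$, then
$\model M^!_a=\inf_{t\in\Te M}\model t^!_a$, an infimum of Lipschitz functions.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mu$ has at most $D$ elements and $d=\supnorm{x-y}<\infty$, then
$\mu y\leq\mu x+Dd$. Taking infima, a tps is $D$-Lipschitz whenever all its
exponents with finite coefficient have at most $D$ elements.

1) By induction, all graded types denote finite sets. The grades in $\Gamma$
bound the size of the exponents, so there are only finitely many of them.

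2) If $\model M_{\gamma,a}<\infty$, then for each variable of $\Gamma$, the
number of elements of $\gamma$ in its component equals its number of free
occurrences in $M$. This follows by induction on $M$: it holds for variables,
abstraction removes one component, and both counts add up in \eqref{eq:res}.
Hence $\gamma$ has $D$ elements.

3) This is Theorem~\ref{thm:lip}.

4) We show that $\model M=\inf_{t\in\Te M}\model t$ by induction on $M$. The
cases of variables and abstractions are immediate. For an application,
substitute the induction hypotheses in \eqref{eq:app}. A finite sum of infima is
the infimum of the sums over independent choices. The result is therefore the
infimum of \eqref{eq:res} over $n$, $t\in\Te M$ and $u_1,\dots,u_n\in\Te N$, as
required. To pass from matrices to series, add $\gamma x$ and exchange the
infima over $\gamma$ and $t$. Each $\model t^!_a$ is Lipschitz by item 2.
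\end{proof}

The restriction in item 3 is needed even for pure terms.

\begin{example}
Let the ground type $o$ denote a singleton, so that $\model{o\to o}\simeq\N$.
The term $v:(o\to o)\to o,\ z:o\to o\vdash vz:o$ denotes the tps
$\inf_{\mu\in{!\N}}\{v_\mu+\mu z\}$. Put $z_n=1/(n+1)$. Put $v_\mu=1$ if $\mu$
consists of $n+1$ copies of some $n$, and $v_\mu=2$ otherwise. All coordinates
are positive and finite, and the value is $2$. Halving any one $z_n$ lowers the
value to at most $3/2$, so the series is discontinuous at this point.
\end{example}

\section{Related Work}

The closest work is \cite{BP1}, where Theorem~\ref{thm:collapse} was first
stated. The observation that a monomial dominates its proper multiples when its
coefficient exceeds theirs by at most $\epsilon$ is taken from that proof. There
it is applied to every exponent, and finiteness is established separately, from
the fact that each infinite subset of $\N^k$ contains an infinite ascending
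chain. This fact is a form of Dickson's lemma \cite{Dickson}. Its derivation
from K\"onig's lemma in \cite[Remark 3.2]{BP1} is incomplete, since the graph of
unit steps on an infinite set, such as the even numbers, may have no edges.

Cutting the complement of an orthant into slices is the classical inductive
proof of Dickson's lemma, and we borrow that idea. Our contribution is to run it
on the series itself, around an almost minimal coefficient. This removes the
chain argument, the Archimedean contradiction and both well-founded inductions.
One could instead apply Dickson's lemma to the points
$(n,\lfloor\hat f(n)/\epsilon\rfloor)$ of $\N^{k+1}$ with $\hat f(n)<\infty$.
That route needs a rounding step and the domination inequality in addition to
the lemma, whose proof is already essentially the whole of our argument.

Related finiteness results appear in tropical geometry. Rabinoff
\cite[Section 8]{Rabinoff} treats convergent non-Archimedean series over
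possibly unbounded polyhedra. Kalinin and Shkolnikov \cite{KS} bound the slopes
of the relevant monomials at interior points of a compact domain. A degree bound
from a single monomial would not suffice here: on $[\epsilon,\infty]^2$, the
polynomial $\min\{x_1,Nx_2\}$ needs its second monomial however large $N$ is.

The rescaling behind \eqref{eq:scale} is the standard argument that
order-preserving subhomogeneous maps are non-expansive for Thompson's metric
\cite{Thompson}; see \cite[Lemma 3.3]{AGLN}. The Taylor expansion is due to
Ehrhard and Regnier \cite{ER}, and its categorical treatment, used in
\cite{BP1}, is developed in \cite{Manzonetto}. The inductions in
Section~\ref{sec:taylor} are the usual ones for relational models, and we claim
no novelty for them.

\section{Conclusion and Future Work}

The collapse theorem follows from one choice of monomial and one induction. The
local Lipschitz theorem, on its correct domain, follows from one inequality.

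The only step in the proof of Theorem~\ref{thm:collapse} that is not effective
is the choice of $m$. Given a procedure that finds an almost minimal coefficient
in each iterated slice, the proof computes $\mathcal F$ by a recursion of depth
at most $k$. It would be useful to identify classes of programs for which such a
procedure is efficient.

\end{document}
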